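\documentclass{amsart}
\usepackage{amssymb,amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbf R}
\newcommand{\Z}{\mathbf Z}
\newcommand{\so}{\mathfrak{so}}
\newcommand{\fg}{\mathfrak g}
\newcommand{\ep}{\varepsilon}
\newcommand{\fy}{\varphi}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Ran}{Ran}
\DeclareMathOperator*{\avg}{avg}

\begin{document}

\title{Observability for anharmonic Schr\"odinger equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We characterize the bounded uniformly continuous functions that observe, in a given time, the Schr\"odinger equation of the anharmonic oscillator $-\Delta+|x|^{2k}$, $k\ge2$, in any dimension $d\ge 2$. The condition is geometric control up to small rotations. We also show that such a function observes the free equation on $\R^d$ if and only if it is thick.
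\end{abstract}

\maketitle

\section{Introduction and statement of the results}

This paper determines from where one can observe the solutions of
\begin{equation}\label{eq:CP}
\begin{cases}\partial_tu+iHu=0\\ u(0,\cdot)=u_0\in L^2(\R^d)\end{cases},
\qquad H=-\Delta+|x|^{2k},
\end{equation}
for integers $d,k\ge2$. A bounded function $a\ge0$ \emph{observes} the equation in time $T>0$ if
\begin{equation}\label{eq:obs}
\|u_0\|_{L^2}^2\le C\int_0^T\!\!\int_{\R^d}a(x)|u(t,x)|^2\dd x\dd t
\end{equation}
with $C$ independent of $u_0$. A set $\omega$ is \emph{observable} if this holds for $a=1_\omega$. By duality, \eqref{eq:obs} is equivalent to exact controllability.

The problem is well understood on the line. Huang, Wang and Wang \cite{HWW} characterized the observable sets for the potentials $0$ and $x^{2k}$; see also \cite{MPS,SSY,Wang}. In higher dimension Prouff \cite{Prouff} treated confining potentials of at most quadratic growth. He proved that, up to a thickening of $\omega$, observability means that all trajectories of high energy spend a definite time in $\omega$. To our knowledge no characterization was available for any superquadratic potential when $d\ge2$.

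The problem has been open for the free equation as well. There $a$ must be \emph{thick}, that is $\inf_x\int_{|y-x|<L}a(y)\dd y>0$ for some $L$, and for sets on the line this is sufficient \cite{HWW,MPS}. For $d\ge2$ sufficient conditions include periodicity, for open sets \cite{Taufer} and for measurable sets in the plane \cite{LM}, and the comb geometric control condition of Green and Kleinhenz \cite{GK}. Our first result needs no structure of this kind. Its short proof is the model for the rest of the paper.

\begin{theorem}\label{thm:free}
Let $d\ge1$ and let $a\ge0$ be bounded and uniformly continuous on $\R^d$. If $a$ is thick then it observes $\partial_tu-i\Delta u=0$ in every time $T>0$. Otherwise it does so in no time.
\end{theorem}

Thus any set that contains a ball of fixed radius in each cell of a lattice is observable, wherever the balls are placed.

The obstacle for \eqref{eq:CP} is that the periods of the Hamilton flow tend to zero at high energy, so that Egorov's theorem fails in the usual symbol classes at any fixed time. Cappiello, Rodino and Wahlberg \cite{CRW} call this regime supercritical. Their idea is to give up conic cutoffs and to localize with functions of the Hamiltonian, whose Poisson bracket with the Hamiltonian vanishes \cite[Sections 6 and 7]{CRW}. They use it to propagate singularities. We apply it to all the first integrals of \eqref{eq:CP}, on scales so fine that the remaining evolution can be computed.

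To state the result, write $z=(x,\xi)$ and $p(z)=|\xi|^2+|x|^{2k}$. Let $\chi_t(z)=(x(t,z),\xi(t,z))$ be the Hamilton flow of $p$. It preserves the size and the angular momentum of the orbit,
\[
R(z)=p(z)^{\frac1{2k}},\qquad J(z)=\xi x^T-x\xi^T\in\so(d).
\]
We give $\so(d)$ the inner product $\la Y,Y'\ra=\sum_{i<j}Y_{ij}Y'_{ij}$ and set
\[
\Gamma_L(z)=\big\{e^Y:\ Y\in\so(d),\ R(z)|Y|+|J(z)|^{\frac12}|Y^\perp|\le L\big\},
\]
where $Y^\perp$ is the component of $Y$ orthogonal to $J(z)$. For $d=2$ these are the rotations by an angle at most $L/R(z)$. For $d\ge3$ the second term limits the tilting of the plane of motion. The following is our main result.

\begin{theorem}\label{thm:main}
Let $d,k\ge2$ and $T>0$, and let $a\ge0$ be bounded and uniformly continuous on $\R^d$. Then $a$ observes \eqref{eq:CP} in time $T$ if and only if there is $L>0$ such that
\begin{equation}\label{eq:GC}
\liminf_{|z|\to\infty}\int_0^T\sup_{g\in\Gamma_L(z)}a\big(g\,x(t,z)\big)\dd t>0.
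\end{equation}
\end{theorem}

For an open set $\omega$ with $\delta$-neighborhood $\omega^\delta$ one may take $a=(1-\dist(\cdot,\omega)/\delta)_+$. So $\omega^\delta$ is observable if $1_\omega$ satisfies \eqref{eq:GC}, and $1_{\omega^\delta}$ satisfies \eqref{eq:GC} if $\omega$ is observable. Both statements hold with the same $T$ and every $\delta>0$. In concrete cases the thickening disappears.

\begin{corollary}\label{cor:plane}
Consider \eqref{eq:CP} with $d=2$ and $k\ge2$.
\begin{itemize}
\item[(i)] A nonempty open set that is periodic with respect to a lattice is observable in every time.
\item[(ii)] A finite union $\omega$ of open sectors with vertex $0$ is observable in every time if $\overline\omega\cup(-\overline\omega)=\R^2$, and in no time otherwise.
\end{itemize}
\end{corollary}

The rotations in \eqref{eq:GC} come from dispersion. After localization, the propagator over many periods is a rotation composed with a Schr\"odinger group in the angular variables, and this group has a unique continuation property. Effective Schr\"odinger equations transverse to an integrable flow appear in the two-microlocal analysis of \cite{AFM,ALM}, which is the closest earlier work in method. Here $a$ varies on a scale much shorter than the orbit, and we do not separate resonant from nonresonant orbits. Instead we average solutions against modulated windows of small support, a device related to Haraux's averaging in time \cite{Haraux}.

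\begin{remark}
This averaging uses the uniform continuity of $a$. We do not characterize the observable sets that are merely measurable, for either equation.
\end{remark}

Section \ref{sec:prelim} fixes notation and lists the semiclassical facts we quote. Theorem \ref{thm:free} is proved in Section \ref{sec:free}. Section \ref{sec:flow} treats the Hamilton flow and the spectrum, and Section \ref{sec:loc} the localized solutions. Theorem \ref{thm:main} and Corollary \ref{cor:plane} are proved in Sections \ref{sec:proof} and \ref{sec:cor}.

\section{Preliminaries}\label{sec:prelim}

We write $\|\cdot\|$ for the $L^2$ norm, $D=-i\nabla$ and $U(t)=e^{-itH}$. The symbols $\lesssim$ and $\asymp$ denote one-sided and two-sided bounds up to constants. Means over $j\in\{0,\dots,N-1\}$ and over $s\in[0,\tau]$ are denoted $\avg_{j<N}$ and $\avg_{s<\tau}$. Most objects depend on an index $n\to\infty$, which we often omit, and we pass to subsequences freely.

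We use the following \emph{selection principle}. If $\int\|v^y\|^2\dd y\ge c>0$, and $F_i\ge0$ satisfy $\int F_i(y)\dd y\le C_i$ with $C_i>0$ for $1\le i\le m$, then for some $y$ we have $v^y\ne0$ and $F_i(y)\le 2mc^{-1}C_i\|v^y\|^2$ for all $i$. To see this, integrate $\sum_iF_i/C_i$.

For $Y\in\so(d)$ let $M_Y=\la Yx,D\ra$. Its Weyl symbol is $\la Y,J\ra$, and $e^{iM_Y}u=u\circ e^Y$. Let $(Y_\alpha)$ be the orthonormal basis of $\so(d)$ for which the $M_\alpha=M_{Y_\alpha}$ are the operators $M_{ij}=x_iD_j-x_jD_i$, $i<j$, with $M_1=M_{12}$. Put
\[
O_\theta=e^{\theta Y_1},\qquad M_\perp=\Big(\sum_{\alpha\ge2}M_\alpha^2\Big)^{\frac12},\qquad \Lambda=(M_1^2+M_\perp^2)^{\frac12}.
\]
Then $-\Lambda^2$ is the spherical Laplacian, and $H$, $M_1$, $M_\perp$ commute. We give $SO(d)$ its bi-invariant distance, for which the exponential map is $1$-Lipschitz.

Let $A=\sum_{\alpha\in I}(M_\alpha-c_\alpha)^2$ with $c_\alpha\in\R$, and $w(t)=e^{itA}w$. For $f$ real, bounded and Lipschitz along the rotations involved, integration by parts gives
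\begin{equation}\label{eq:velocity}
\Big|\frac{\mathrm d}{\mathrm dt}\int f|w(t)|^2\Big|\le2\|A^{\frac12}w\|\sum_{\alpha\in I}\|(M_\alpha f)\,w(t)\|.
\end{equation}

Given a large $R$, put $h=R^{-k-1}$. The dilation by $R$ turns $H$ into $R^{2k}P$ with $P=-h^2\Delta+|x|^{2k}$. The \emph{rescaled} point $(x,\xi)$ corresponds to $(Rx,R^k\xi)$. Since $k\ge2$, we have $Rh\le h^{1/2}=o(1/R)$. For a unit vector $w$ let $\mu_w$ be the Husimi measure of the dilated function. It is the probability measure obtained by applying $e^{h\Delta_z/4}$ to the semiclassical Wigner function.

Let $w$ be a unit vector in the spectral subspace $H\le2R^{2k}$. Uniformly for $|t|\lesssim R^{1-k}$ and for $f$ in a bounded subset of $C_b^\infty(\R^d)$,
\begin{equation}\label{eq:Egorov}
\int f|U(t)w|^2\dd x=\int f\big(R\,x(R^{k-1}t,z)\big)\dd\mu_w(z)+o(1).
\end{equation}
This is Egorov's theorem, for bounded semiclassical time and bounded energy, applied to $f(Rx)\in S_\delta$ with $\delta=\frac1{k+1}<\frac12$. In that class the Weyl and anti-Wick quantizations differ by $O(h^{1-2\delta})$; see \cite[Chapters 4, 11 and 13]{Zworski}. For a real polynomial $q$ of bounded degree and coefficients we also have
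\begin{equation}\label{eq:moment}
\int q^2\dd\mu_w=\|q^w(x,hD)w\|^2+\frac h2\int\big(|\nabla q|^2+q\Delta q\big)\dd\mu_w+O(h^2).
\end{equation}
Indeed the Weyl product of $q$ with itself is $q^2+O(h^2)$, and all polynomial moments of $w$ are bounded.

Finally we quote two results on semiclassical Weyl operators.

\begin{itemize}
\item[(F)] \cite{Charbonnel}, \cite[Chapter 8]{DS}. Let $A_1,A_2$ be commuting self-adjoint operators with classical symbols $\alpha_i+O(h^2)$ in $C_b^\infty$. For $F\in C_c^\infty(\R^2)$, the operator $F(A_1,A_2)$ has a classical symbol $F(\alpha_1,\alpha_2)+O(h^2)$. Likewise $F(P)$ has symbol $F(p)+O(h^2)$ for $F\in C_c^\infty(\R)$.
\item[(P)] \cite{HR}, \cite[Chapter 15]{DS}. Let $A$ be self-adjoint with classical symbol $\alpha+O(h^2)$ in $C_b^\infty$, where $\alpha$ is constant near infinity. Let $I$ be a compact interval not containing this constant. Suppose that on $\alpha^{-1}(I)$ the level sets are regular and connected and the Hamilton flow is $2\pi$-periodic. Then for some $\gamma_h\in\R$ the spectrum of $A$ in a given compact subset of the interior of $I$ lies within $O(h^2)$ of $\gamma_h+h\Z$.
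\end{itemize}
The term of order $h$ is absent in (F) because functions of Poisson commuting symbols have zero bracket. This is the cancellation used in \cite[Lemma 7.1]{CRW}.

\section{The free equation}\label{sec:free}

We start with a lemma on observation sets that move arbitrarily in time.

\begin{lemma}\label{lem:Hardy}
Let $Q_n\ge0$ be self-adjoint on $L^2(X_n)$, with $X_n$ a $\sigma$-finite measure space, and let $\|v_n\|=1$. Let $W_n\subseteq[-T_0,T_0]\times X_n$ be measurable with
\[
\iint_{W_n}|e^{itQ_n}v_n(x)|^2\dd t\dd x\to0.
\]
Fix $\ep>0$ and let $\Omega_n=\{x:|\{t:(t,x)\in W_n\}|\ge\ep\}$. Then $\|F(Q_n)v_n\|_{L^2(\Omega_n)}\to0$ for every $F\in C_c([0,\infty))$.
\end{lemma}

\begin{proof}
Put $w(\zeta)=e^{i\zeta Q}v$ for $\operatorname{Im}\zeta\ge0$. The function $(\zeta+i)^{-1}w$ belongs to the $L^2(X)$-valued Hardy space $H^2$ of the upper half-plane. Hence $(\zeta+i)^{-1}w(\zeta,x)$ belongs to the scalar Hardy space for almost every $x$.

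Fix $s>0$ and let $\nu$ be harmonic measure at $is$. For $x\in\Omega$ the section $W_x$ has $\nu(W_x)\ge\theta$, where $\theta>0$ depends only on $s,\ep,T_0$. For any $A>1$, subharmonicity and Jensen's inequality give
\[
|w(is,x)|^2\le\exp\int\log|w(t,x)|^2\dd\nu(t)\le A^{-\theta}\int(1+A1_{W_x}(t))|w(t,x)|^2\dd\nu(t).
\]
Integrating over $\Omega$ we get $\limsup_n\|e^{-sQ}v\|^2_{L^2(\Omega)}\le A^{-\theta}$, so the limit is zero. The functions $e^{-s\,\cdot}$, $s>0$, span a dense subspace of $C_0([0,\infty))$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:free}]
If $a$ is not thick, then $a(\cdot+x_n)\to0$ weak$^*$ for some $x_n$, and the translates of a fixed solution violate \eqref{eq:obs}.

Let $a$ be thick. There are $\eta,L>0$ such that each ball of radius $L$ contains a point where $a>3\eta$. Choose $\delta$ such that $|a(x)-a(y)|\le\eta$ for $|x-y|\le\delta$. Then $\omega=\{a>2\eta\}$ is thick, and $a>\eta$ on $\omega^\delta$.

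Suppose that $\|u_n\|=1$ and $\int_0^T\!\int a|e^{it\Delta}u_n|^2\to0$. Take $\fy\in C_c^\infty(|y|<\delta)$ with $\|\fy\|=1$ and put
\[
u^\xi(x)=(2\pi)^{-\frac d2}\int\fy(y)e^{-i\la y,\xi\ra}u(x+y)\dd y.
\]
This operation commutes with $e^{it\Delta}$. By Plancherel's theorem in $\xi$,
\[
\int\|u^\xi\|^2\dd\xi=1,\qquad\int\|(D-\xi)u^\xi\|^2\dd\xi=\|\nabla\fy\|^2,
\]
\[
\int\|e^{it\Delta}u^\xi\|_{L^2(\omega)}^2\dd\xi\le\|e^{it\Delta}u\|^2_{L^2(\omega^\delta)}.
\]
The selection principle and a Galilean transformation yield $\xi_n$ and unit vectors $v_n$ with
\[
\|\nabla v_n\|\le C,\qquad\int_0^T\!\!\int_{\omega-2t\xi_n}|e^{it\Delta}v_n|^2\dd x\dd t\to0.
\]
Let $\Omega_n$ be the set of $x$ such that $x+2t\xi_n\in\omega$ for a set of $t\in[0,T]$ of measure at least $\ep$. If $\ep$ is small, Fubini's theorem shows that $\Omega_n$ is thick, uniformly in $n$.

Take $F\in C_c([0,\infty))$ equal to $1$ on $[0,4C^2]$, so that $\|F(-\Delta)v_n\|^2\ge\frac34$. By the Logvinenko--Sereda theorem \cite{Kovrijkine}, $\|f\|\lesssim\|f\|_{L^2(\Omega_n)}$ for all $f$ with Fourier support in a fixed ball, with a constant depending only on that ball and on the thickness parameters. For $f=F(-\Delta)v_n$ this contradicts Lemma \ref{lem:Hardy}.
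\end{proof}

\section{The Hamilton flow and the joint spectrum}\label{sec:flow}

Let $\ell_*^2=\max_{s\ge0}(s-s^{k+1})$. Away from the origin the range of $(p,|J|^2)$ is
\[
\mathcal D=\{(E,\mu):E>0,\ 0\le\mu\le\ell_*^2E^{1+\frac1k}\}.
\]
It contains the joint spectrum of $(H,\Lambda^2)$, because $H\ge\Lambda^2|x|^{-2}+|x|^{2k}$. On $\mathcal D$ define
\[
S(E,\mu)=4\int_{r_-}^{r_+}\sqrt{E-\mu r^{-2}-r^{2k}}\dd r+2\pi\sqrt\mu,
\]
where $r_-\le r_+$ are the extreme radii of the orbit. Then $\partial_ES$ is twice the radial period. Moreover $\partial_\ell S(E,\ell^2)=2\pi-4\psi$, where $\psi$ is the angle swept between $r_-$ and $r_+$.

The monotonicity of $\psi$ is known \cite{Rojas}; compare the criterion in \cite{Schaaf}. We need a nonzero derivative up to both endpoints, so we include a proof.

\begin{lemma}\label{lem:twist}
The function $S$ extends analytically to a neighborhood of $\mathcal D$, and $\partial_\ell^2S(1,\ell^2)>0$ for $0\le\ell\le\ell_*$.
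\end{lemma}

\begin{proof}
The substitution $s=r^2$ gives
\[
S(E,\mu)=\oint\sqrt{Es-s^{k+1}-\mu}\ \frac{\mathrm ds}s,
\]
along a loop around $[0,r_+^2]$ enclosing no zero of the radicand except $r_\pm^2$. The pole at $0$ accounts for $2\pi\sqrt\mu$. This formula proves analyticity. At $\mu=0$ its derivative is an analytically continued beta integral:
\[
\partial_\mu S(1,0)=-\frac{\sqrt\pi\,\Gamma(-\frac1{2k})}{k\,\Gamma(\frac12-\frac1{2k})}>0.
\]
This settles the case $\ell=0$.

For $\ell>0$ put $w=(\ell/r)^{k+1}$, $V(w)=w^2-w^{2k/(k+1)}$ and $e=-\ell^{2k}$. Then $V'''>0$ and $V''''<0$. If $m\pm\rho$ are the solutions of $V=e$, then
\[
(k+1)\psi=\int_{m-\rho}^{m+\rho}\frac{\mathrm dw}{\sqrt{e-V(w)}}=\int_0^\pi V[m-\rho,m+\rho\cos\theta,m+\rho]^{-\frac12}\dd\theta=:\Psi(m,\rho),
\]
where the bracket is a divided difference. It is an average of $V''/2$ over points $m+\r$ $\rho X$, with a distribution of $X$ that depends only on $\theta$. So it has a positive derivative in $m$ and is concave in $\rho$. Hence $\partial_m\Psi<0$, and $\Psi(m,\cdot)$ is even and convex on $[-\rho,\rho]$, which gives $\partial\Psi/\partial(\rho^2)\ge0$.

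The center $m$ is determined by $\int_{-1}^1V'(m+\rho t)\dd t=0$. The left side has a positive derivative in $m$, and also in $\rho^2$ since $V'''>0$. This includes $\rho=0$. Therefore $\mathrm dm/\mathrm d(\rho^2)<0$ and $\mathrm d\psi/\mathrm d(\rho^2)>0$. The only critical point of $V$ on $(0,\infty)$ is a nondegenerate minimum, so $\rho^2$ is a smooth function of $e$ with positive derivative. Thus $\psi'(\ell)<0$ on $(0,\ell_*]$.
\end{proof}

By scaling, $S(R^{2k}E,R^{2k+2}\mu)=R^{k+1}S(E,\mu)$. Hence near $\mathcal D$
\begin{equation}\label{eq:Sder}
|\partial_E^i\partial_\mu^jS|\lesssim R^{k+1-2ki-(2k+2)j},\qquad E\asymp R^{2k}.
\end{equation}
In two radial periods an orbit turns by $4\psi$ in its plane. With the derivatives of $S$ taken at $(p(z),|J(z)|^2)$, this reads
\begin{equation}\label{eq:return}
\chi_{\tau(z)}(z)=e^{-2\partial_\mu S\,J(z)}z,\qquad\tau(z)=\partial_ES\asymp R(z)^{1-k},
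\end{equation}
where the rotation acts on both $x$ and $\xi$. By continuity it holds for radial and circular orbits too. Equivalently, the Hamilton flow of $S(p,|J|^2)/2\pi$ is $2\pi$-periodic.

\begin{lemma}\label{lem:BS}
For large $R$ there is $\gamma_R$ with $|\gamma_R|=1$ such that $e^{iS(E,\mu)}=\gamma_R+O(R^{-k-1})$ for all joint eigenvalues $(E,\mu)$ of $(H,\Lambda^2)$ with $\frac12\le R^{-2k}E\le2$.
\end{lemma}

\begin{proof}
Let $f$ be smooth and nondecreasing, constant near $0$ and near $\infty$, and equal to the identity near a large compact interval $I\subseteq(0,\infty)$. On $\mathcal D$ the function $f(S/2\pi)$ is a constant plus an element of $C_c^\infty(\R^2)$. The symbols of $P$ and $h^2\Lambda^2$ are $p$ and $|J|^2+O(h^2)$. Multiply both operators by a cutoff function of $P$ and apply (F). It follows that $A=f(S(P,h^2\Lambda^2)/2\pi)$ has symbol $f(S(p,|J|^2)/2\pi)+O(h^2)$. By anisotropic homogeneity the level sets over $I$ are regular and diffeomorphic to spheres. Now apply (P) and undo the scaling.
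\end{proof}

\section{Localized sequences}\label{sec:loc}

The next definition refines the annular sets of \cite{CRW} by means of the angular momentum.

\begin{definition}\label{def:loc}
Let $R=R_n\to\infty$ and $\ell=\ell_n\ge0$. Let $\Pi_K$ be the joint spectral projection onto
\[
|H-R^{2k}|\le KR^{k-1},\qquad|M_1-\ell|\le KR,\qquad M_\perp\le K(R+\sqrt\ell).
\]
Unit vectors $u=u_n$ form a \emph{localized sequence} if
\[
\lim_{K\to\infty}\limsup_{n\to\infty}\|u-\Pi_Ku\|=0
\]
and one of the following holds.
\begin{itemize}
\item[(I)] $\ell/R^2$ is bounded. Then we set $G=SO(d)$ and $Q=R^{-2}((M_1-\ell)^2+M_\perp^2)$.
\item[(II)] $\ell/R^2\to\infty$. Then we set $G=\{O_\theta:\theta\in\R\}$ and $Q=R^{-2}(M_1-\ell)^2$.
\end{itemize}
The Lie algebra of $G$ is denoted $\fg$.
\end{definition}

In both cases $Q$ is bounded on $\Ran\Pi_K$, uniformly in $n$. Since the joint spectrum lies in $\mathcal D$, we have $\ell\le\ell_*R^{k+1}+O(R)$. With the derivatives of $S$ taken at $(R^{2k},\ell^2)$, put
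\[
\tau=\partial_ES,\quad\beta=\partial_\mu S,\quad\Theta=-2\ell\beta,\quad\sigma=\beta+2\ell^2\partial_\mu^2S,\quad t_j=j\sigma R^2.
\]
Then $\tau\asymp R^{1-k}$, and $\sigma\asymp R^{-k-1}$ by Lemma \ref{lem:twist}. Thus $t_j\asymp j\tau$.

First we show that a failure of observability is visible on a localized sequence.

\begin{proposition}\label{prop:reduction}
Suppose that $a\not\equiv0$ is as in Theorem \ref{thm:main} and does not observe \eqref{eq:CP} in time $T$. Let $\eta>0$ and $0<\delta<T$ satisfy $|a(x)-a(y)|\le\eta$ for $|x-y|\le\delta$. After composing $a$ with orthogonal maps depending on $n$, there is a localized sequence such that
\[
\int_0^{T-\delta}\|U(t)u\|^2_{L^2(\omega_3)}\dd t\to0,\qquad\text{where}\quad\omega_i=\{x:a(x)>i\eta,\ |x|<2R-i\delta\}.
\]
\end{proposition}

\begin{proof}
Take unit vectors $u_n$ for which the right side of \eqref{eq:obs} tends to $0$. A weak limit $u_\infty$ satisfies $aU(t)u_\infty=0$ on $(0,T)$, hence for all $t$ by analyticity in the lower half-plane. Its components in the eigenspaces of $H$ are then analytic functions vanishing on an open set. So $u_n\rightharpoonup0$, and the spectral mass of $u_n$ escapes to infinity.

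We now apply three transforms. Each one commutes with $H$, and the last two commute with $\Lambda$. So the bounds obtained earlier hold on average over the new parameter, and the selection principle preserves them. After each step $u$ denotes the selected vector, normalized. Note that $\omega_{i+1}^\delta\subseteq\omega_i$.

\emph{Energy.} Take $\fy\in C_c^\infty(0,\delta)$ with $\|\fy\|=1$ and put
\begin{equation}\label{eq:timewindow}
u^\lambda=(2\pi)^{-\frac12}\int\fy(s)e^{is\lambda}U(s)u\dd s=\widehat\fy(H-\lambda)u.
\end{equation}
By Plancherel's theorem,
\begin{equation}\label{eq:timePl}
\begin{gathered}
\int|U(t)u^\lambda(x)|^2\dd\lambda=\int|\fy(s)|^2|U(t+s)u(x)|^2\dd s,\\
\int\|(H-\lambda)u^\lambda\|^2\dd\lambda=\|\fy'\|^2.
\end{gathered}
\end{equation}
At least half of $\int\|u^\lambda\|^2\dd\lambda=1$ comes from $\lambda\ge\lambda_n$, for some $\lambda_n\to\infty$. We select $\lambda=R^{2k}$ there. Then $\|(H-R^{2k})u\|\lesssim1$, and the $L^2$ norm of the solution on $(0,T-\delta)\times\omega_1$ tends to $0$.

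\emph{Length of the angular momentum.} Take an even $\fy\in C_c^\infty(-1,1)$ with $\|\fy\|=1$. Let $\fy_\rho$ be its $L^2$-normalized dilate to the scale $\rho=\delta/(2R)$, and put
\[
u^m=(2\pi)^{-\frac12}\int\fy_\rho(\theta)e^{-im\theta}\cos(\theta\Lambda)u\dd\theta=\tfrac12\big(\widehat{\fy_\rho}(m-\Lambda)+\widehat{\fy_\rho}(m+\Lambda)\big)u.
\]
Then $\int\|u^m\|^2\dd m\ge\inf_y\int|\fy(\theta)|^2\cos^2(\theta y)\dd\theta>0$, and $\int\|(\Lambda-|m|)u^m\|^2\dd m\lesssim R^2$. Waves on the unit sphere travel at unit speed, so $\|\cos(\theta\Lambda)w\|_{L^2(\omega_2)}\le\|w\|_{L^2(\omega_1)}$ for $|\theta|<\rho$. Selecting $m$ and putting $\ell=|m|$, we get $\|(\Lambda-\ell)u\|\lesssim R$ and smallness on $\omega_2$.

\emph{Plane of motion.} Take $\fy\in C_c^\infty(\so(d))$ with $\|\fy\|=1$, supported in the open unit ball. Dilate it to the scale $\rho=\delta/(2R+\sqrt\ell)$, and for $B\in\so(d)$ put
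\[
u^B=(2\pi)^{-\frac{d(d-1)}4}\int\fy_\rho(Y)e^{-i\la Y,B\ra}\,u\circ e^Y\dd Y.
\]
Then $\int|u^B(x)|^2\dd B=\int|\fy_\rho(Y)|^2|u(e^Yx)|^2\dd Y$. We have $-i\partial_{Y_\alpha}(u\circ e^Y)=M_{Y_\alpha+O(|Y|)}(u\circ e^Y)$. Integration by parts and Plancherel's theorem therefore give
\[
\sum_\alpha\int\|(M_\alpha-B_\alpha)u^B\|^2\dd B\lesssim\rho^{-2}+\rho^2\|\Lambda u\|^2\lesssim\kappa^2,\qquad\kappa=R+\sqrt\ell.
\]
Selecting $B$, we get $\|(M_\alpha-B_\alpha)u\|\lesssim\kappa$ and smallness on $\omega_3$. In particular $|B|=\ell+O(\kappa)$.

For distinct indices $M_{ij}M_{lm}-M_{il}M_{jm}+M_{im}M_{jl}=0$. Taking expectations gives $|B\wedge B|\lesssim\kappa|B|+\kappa^2$. So in the orthogonal normal form of $B$ all blocks except the largest are $O(\kappa)$. After an orthogonal change of variables $B=\ell Y_1+O(\kappa)$, and hence $\|(M_1-\ell)u\|+\|M_\perp u\|\lesssim\kappa$.

In case (I), Chebyshev's inequality finishes the proof. In case (II), the spectral set where $M_1\ge\ell/2$ has mass $1-o(1)$, and on it $0\le\Lambda-M_1\le M_\perp^2/\ell$. The bounds for $\Lambda-\ell$ and $M_\perp$ then give the required localization of $M_1$.
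\end{proof}

Next we compute the evolution over many periods.

\begin{proposition}\label{prop:monodromy}
Let $u$ be a localized sequence, and let $f=f_n$ be uniformly bounded with a common modulus of continuity. Then, uniformly for $0\le j\lesssim R^{k-1}$ and $s\in\R$,
\[
\int f(x)|U(j\tau+s)u|^2\dd x=\int f(O_{j\Theta}x)\,|e^{it_jQ}U(s)u|^2\dd x+o(1).
\]
\end{proposition}

\begin{proof}
By approximation we may assume that $u\in\Ran\Pi_K$ with $K$ fixed, and that $f$ is uniformly Lipschitz. Let $(E,m,b)$ be a joint eigenvalue of $(H,M_1,M_\perp^2)$ on this space. Then $b\lesssim R^{k+1}$ and $|m^2-\ell^2|\lesssim R^{k+2}$. Taylor's formula and \eqref{eq:Sder} give
\[
S(E,m^2+b)=S(R^{2k},\ell^2)+\tau(E-R^{2k})-\Theta(m-\ell)+\sigma(m-\ell)^2+\beta b+O(R^{-k}).
\]
Insert this in Lemma \ref{lem:BS} and take the $j$th power. On $\Ran\Pi_K$ we obtain
\begin{equation}\label{eq:mono}
U(j\tau)=\gamma^j\,e^{-ij\Theta M_1}\,e^{ij\beta M_\perp^2}\,e^{ij\sigma(M_1-\ell)^2}+O(1/R),\qquad|\gamma|=1.
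\end{equation}
In case (I) we have $j|\sigma-\beta|M_\perp^2\lesssim R^{k-1}R^{1-3k}R^2\to0$, and the claim follows.

In case (II) we must remove the factor $e^{ij\beta M_\perp^2}$. Let $c=(d-2)/2$ and $Z=(\Lambda^2+c^2)^{1/2}-M_1$. The spectrum of $Z$ consists of nonnegative multiples of $\frac12$, and $M_\perp^2+c^2=Z(2M_1+Z)$. On $\Ran\Pi_K$ it follows that $Z=O(1)$ and $M_\perp^2=2\ell Z+O(R)$. Since $j\beta=O(R^{-2})$, we have there
\[
e^{ij\beta M_\perp^2}=e^{i\theta Z}+o(1)=e^{i\theta M_\perp^2/(2\ell)}+o(1),
\]
where $\theta\in[0,4\pi)$ is congruent to $2j\beta\ell$ modulo $4\pi$. For $w\in\Ran\Pi_K$ we have $\||x|w\|\lesssim R\|w\|$ and $\|M_\perp w\|\lesssim\sqrt\ell\|w\|$. By \eqref{eq:velocity} the last operator changes the expectation of $f\circ O_{j\Theta}$ by $O(R/\sqrt\ell)=o(1)$.
\end{proof}

Finally we attach classical orbits to a localized sequence. Their angular momentum has to be prescribed more accurately than the Husimi measure resolves it.

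\begin{proposition}\label{prop:Husimi}
Fix $K$ and let $w\in\Ran\Pi_K$ be unit vectors. Along a subsequence, every rescaled point $z$ in a set of $\mu_w$-measure at least $\frac12$ is at distance $o(1/R)$, uniformly, from a point $z'$ with
\[
p(z')=1,\qquad J(z')\in\fg,\qquad|J(z')-h\ell Y_1|\lesssim Rh.
\]
\end{proposition}

\begin{proof}
Changing $\ell$ by $O(R)$ and increasing $K$, we may assume $h\ell\le\ell_*$. We use rescaled variables and write $z''=(x_i,\xi_i)_{i\ge3}$. For $i\ge3$ we have $x_iM_{12}+x_1M_{2i}+x_2M_{i1}=0$, and the same with $hD$ in place of the factors $x$. Both $x$ and $hD$ are bounded on the subspace $P\le2$. Hence $\ell\|x_iw\|+\ell\|hD_iw\|\lesssim R+\sqrt\ell$. By \eqref{eq:moment} the bounds
\begin{equation}\label{eq:typical}
|p-1|+|J-h\ell Y_1|\lesssim h^{\frac12},\qquad\ell|z''|\lesssim R+\sqrt\ell
\end{equation}
hold in the norm of $L^2(\mu_w)$. So they hold pointwise on a set of measure $\frac34$. Let $z$ be in this set.

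\emph{Case} (I). Suppose $|x|\ge|\xi|$; otherwise exchange the roles of $x$ and $\xi$. The component of $\xi$ orthogonal to $x$ is $J(z)x/|x|^2$. Replace it by $h\ell Y_1x/|x|^2$, which moves $z$ by $O(h^{1/2})$. The new angular momentum is $h\ell(Y_1P_x+P_xY_1)$, where $P_x$ is the orthogonal projection onto $\R x$. It equals $h\ell Y_1$ if $x$ lies in the $(x_1,x_2)$-plane, so in general it is $h\ell Y_1+O(h\ell|z''|)=h\ell Y_1+O(Rh)$. A dilation $(x,\xi)\mapsto(cx,c^k\xi)$ with $c=1+O(h^{1/2})$ now achieves $p=1$. It changes $J$ by $O(h^{3/2}\ell)=o(Rh)$.

\emph{Case} (II). Now $z''=o(1/R)$. We look for $z'$ in $T^*\R^2=\{z''=0\}$, and write $J_1=\la J,Y_1\ra$. We may assume that $h\ell$ converges. If the limit is less than $\ell_*$, then $(p,J_1)$ is a submersion on $T^*\R^2$ near the limiting level set, which is compact. So we can project $z$ to $T^*\R^2$ and reach $(p,J_1)=(1,h\ell)$ by a displacement $o(1/R)$.

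It remains to treat $h\ell\to\ell_*$, where $\vartheta:=|p-1|+|z''|=O(h^{1/2})$. Let $\mathcal C$ be the circular orbit on which $p=1$ and $J_1=\ell_*$, and let $\nu$ be its angular velocity. The polynomial
\[
q_*=p-1-\nu(J_1-\ell_*)
\]
vanishes to second order on $\mathcal C$. On $\Sigma=\{p=1,\ z''=0\}$ we have $J_1^2=r^2(1-r^{2k}-\xi_r^2)$, with $r=|x|$ and $\xi_r$ the radial momentum. So $\mathcal C$ is a Morse--Bott minimum of $q_*|_\Sigma$, and $q_*\asymp\dist(\cdot,\mathcal C)^2$ on $\Sigma$. Any point $z$ with small $\vartheta$ is within $O(\vartheta)$ of some $z_1\in\Sigma$, and then
\begin{equation}\label{eq:qstar}
|\nabla q_*(z)|\lesssim q_*(z_1)^{\frac12}+\vartheta,\qquad|q_*(z)-q_*(z_1)|\lesssim\vartheta\,q_*(z_1)^{\frac12}+\vartheta^2.
\end{equation}
This implies $|\nabla q_*|^2\lesssim|q_*|+\vartheta^2$. That inequality also holds when $\vartheta$ is not small, since then $|\nabla q_*|\lesssim1+p\lesssim\vartheta$.

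Put $q_0=\nu(\ell_*-h\ell)\ge0$ and $q=q_*-q_0=p-1-\nu(J_1-h\ell)$. Then $\|q^w(x,hD)w\|\lesssim Rh$. By \eqref{eq:moment} the number $A=\|q\|_{L^2(\mu_w)}$ satisfies $A^2\lesssim R^2h^2+h(q_0+A+h)$, so $A\lesssim Rh+\sqrt{hq_0}$. Discarding a further set of measure $\frac14$ and using \eqref{eq:qstar}, we get
\[
|q_*(z_1)-q_0|\lesssim Rh+\sqrt{hq_0}.
\]
If $q_0\le R^2h$, take $z'=z_1$. Otherwise $|\sqrt{q_*(z_1)}-\sqrt{q_0}|\lesssim h^{1/2}$. The Morse--Bott lemma then gives $z'\in\Sigma$ within $O(h^{1/2})$ of $z_1$ with $q_*(z')=q_0$, that is $J_1(z')=h\ell$.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sec:proof}

We may assume $0\le a\le1$. Composition of $a$ with an orthogonal map changes neither its modulus of continuity nor the constants in \eqref{eq:obs} and \eqref{eq:GC}. We therefore allow such maps, depending on $n$. For $R$ and $G$ as in Definition \ref{def:loc} put
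\[
a^L(x)=\max\{a(e^{Y/R}x):Y\in\fg,\ |Y|\le L\}.
\]
The rotations used here form a ball in $G$, which is invariant under conjugation in $G$.

\begin{proof}[Proof of sufficiency]
Suppose that the lower limit in \eqref{eq:GC} exceeds $11\eta T$, with $\eta>0$, and that \eqref{eq:obs} fails. Take $\delta\le\eta T$, $u$ and $\omega_i$ as in Proposition \ref{prop:reduction}. Let $N=\lfloor(T-\delta)/\tau\rfloor$. For a constant $\ep>0$, to be chosen in Step 2, set
\[
\Omega_i=\{x:\ O_{j\Theta}x\in\omega_i\text{ for at least $\ep N$ values of }j<N\}.
\]
Then $\Omega_{i+1}^\delta\subseteq\Omega_i$.

\emph{Step 1. For every fixed $\ep>0$ and $Y\in\fg$,}
\begin{equation}\label{eq:small}
\avg_{s<\tau}\|U(s)u\|^2_{L^2(e^{Y/R}\Omega_5)}\to0.
\end{equation}
Regard $v(s,x)=U(s)u(x)$ as a unit vector in $L^2([0,\tau]\times\R^d,\tau^{-1}\mathrm ds\,\mathrm dx)$. Proposition \ref{prop:monodromy}, with $1_{\omega_4}\le f\le1_{\omega_3}$, gives
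\[
\avg_{j<N}\big\|1_{O_{-j\Theta}\omega_4}\,e^{it_jQ}v\big\|^2\to0.
\]
We have $t_N\asymp1$ and $t_{j+1}-t_j\to0$. Since $u$ is localized, $\|e^{itQ}v-e^{it_jQ}v\|\to0$ uniformly for $t\in[t_j,t_{j+1})$. So Lemma \ref{lem:Hardy} applies, with the section $[0,\tau]\times O_{-j\Theta}\omega_4$ at these times. It yields
\[
\|1_{\Omega_4}F(Q)v\|\to0,\qquad F\in C_c([0,\infty)).
\]

Let $D_Y=R^{-1}(M_Y-\ell\la Y,Y_1\ra)$. Then $\|D_Yw\|\le|Y|\,\|Q^{1/2}w\|$. In case (II), $D_Y$ commutes with $Q$. In case (I) we have $Q=R^{-2}(\Lambda^2-2\ell M_1+\ell^2)$, while $D_Y$ commutes with $\Lambda$ and changes the eigenvalues of $M_1$ by at most $1$. So in both cases $D_Y$ maps the subspace $Q\le A$ into the subspace $Q\le A+C$, and hence
\[
\|D_Y^mF(Q)\|\le C_{F,Y}^{m+1}\sqrt{m!}.
\]
It follows that
\[
y\mapsto1_{\Omega_5}\,e^{iyD_Y}F(Q)v
\]
is entire and locally bounded, uniformly in $n$. For real $y$ we have $|e^{iyD_Y}w|=|w\circ e^{yY/R}|$, and $e^{yY/R}\Omega_5\subseteq\Omega_4$ when $|yY|<\delta/2$. So these entire functions tend to $0$ on an interval. Vitali's theorem, applied to their inner products with arbitrary unit vectors, shows that they tend to $0$ at $y=1$. Finally $\limsup_n\|v-F(Q)v\|$ can be made arbitrarily small. This proves \eqref{eq:small}.

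\emph{Step 2. Finitely many of these sets carry a definite mass.}
Fix $K$ such that $w=\Pi_Ku/\|\Pi_Ku\|$ satisfies $\|u-w\|\le\eta/8$ for large $n$. Let $z$ and $z'$ be as in Proposition \ref{prop:Husimi}, now written in the original variables. Thus
\[
R(z')=R,\qquad J(z')\in\fg,\qquad|J(z')-\ell Y_1|\lesssim R,
\]
and $x(s,z)-x(s,z')=o(1)$ for $0\le s\le2\tau$.

For $|x|\le R$ we have $\sup_{g\in\Gamma_L(z')}a(gx)\le a^L(x)+o(1)$. This is clear in case (I). In case (II) it holds because $R|Y^\perp|\to0$ in the definition of $\Gamma_L(z')$.

By \eqref{eq:Sder}, $\tau':=\tau(z')=\tau(1+o(1))$, and the map $J\mapsto\partial_\mu S(R^{2k},|J|^2)J$ has Lipschitz constant $O(R^{-k-1})$. So \eqref{eq:return} gives
\[
x(j\tau'+s,z')=g_jO_{j\Theta}\,x(s,z'),\qquad j<N,
\]
where $g_j\in G$ is at distance $O(NR^{-k})=O(1/R)$ from the identity. Since $N\tau'=T-\delta+o(1)$, condition \eqref{eq:GC} implies, for a constant $L'$ and large $n$,
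\[
\avg_{s<\tau'}\avg_{j<N}a^{L'}\big(O_{j\Theta}x(s,z')\big)\ge9\eta.
\]
Hence for a proportion at least $\eta$ of the $s\in[0,\tau']$ we have $a^{L'}(O_{j\Theta}x(s,z'))>7\eta$ for at least $\eta N$ values of $j$.

Let $\mathcal Y$ be a finite $\delta$-net in $\{Y\in\fg:|Y|\le L'\}$, and choose $\ep=\eta/\#\mathcal Y$. For each such pair $(s,j)$ there is $Y\in\mathcal Y$ with $O_{j\Theta}e^{-Y/R}x(s,z')\in\omega_6$. For each such $s$, one $Y$ serves at least $\ep N$ values of $j$. Therefore $x(s,z')\in\bigcup_{Y\in\mathcal Y}e^{Y/R}\Omega_6$.

By mollification choose $f$, bounded in $C_b^\infty$, with $0\le f\le1$, equal to $1$ on this union and to $0$ outside $\bigcup_{Y\in\mathcal Y}e^{Y/R}\Omega_5$. Then $\avg_{s<\tau}f(x(s,z))\ge\eta-o(1)$ on a set of $\mu_w$-measure $\frac12$. By \eqref{eq:Egorov},
\[
\avg_{s<\tau}\int f|U(s)u|^2\dd x\ge\frac\eta2-2\|u-w\|-o(1)\ge\frac\eta4-o(1).
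\]
This contradicts \eqref{eq:small}.
\end{proof}

\begin{proof}[Proof of necessity]
Suppose that \eqref{eq:GC} fails for every $L$. A diagonal argument gives $z=z_n\to\infty$ along which the integral tends to $0$ for every $L$. We may assume that the orbit $x(t)=x(t,z)$ lies in the $(x_1,x_2)$-plane, that $J(z)=\ell Y_1$ with $\ell\ge0$, and that (I) or (II) holds with $R=R(z)$. In both cases the rotations defining $a^L$ belong to $\Gamma_{CL}(z)$. So for some $L_n\to\infty$,
\begin{equation}\label{eq:avoid}
\int_0^Ta^{L_n}(x(t))\dd t\to0.
\end{equation}
A time shift by less than a period does not affect this. We may therefore assume that $x(0)=r_0e_1$, with $r_0=(r_-+r_+)/2\asymp R$, and that the initial radial momentum is nonnegative. Fix a small $\ep>0$. Constants that may depend on $\ep$ are marked by a subscript.

\emph{Step 1. A wave packet at $z$.}
Put $W(r)=\ell^2r^{-2}+r^{2k}$, $\varrho=(R^{2k}-W)^{1/2}$ and $A=r_+-r_-$. Then $\max\varrho\lesssim R^{k-1}A$. This is clear if $A\gtrsim R$, and otherwise it follows from $W''\lesssim R^{2k-2}$ on $[r_-,r_+]$. Since $\varrho^2$ is concave, we get $|\varrho'|\lesssim R^{k-1}$ for $|r-r_0|\le A/4$.

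Let $b=\max(\ep A/R,R^{(1-k)/2})$. If $b\le A/4$ put $\Phi(r)=\int_{r_0}^r\varrho$. Otherwise put $\Phi=0$; in that case $|W-R^{2k}|\lesssim R^{k-1}$ for $|r-r_0|\le b$. Use the coordinates
\[
x=r\big(\sqrt{1-|y|^2}\cos\theta,\ \sqrt{1-|y|^2}\sin\theta,\ y\big),\qquad y\in\R^{d-2}.
\]
With a fixed nonzero $\fy\in C_c^\infty$ supported in the unit ball of $\R^d$, let $v$ be the normalized multiple of
\[
r^{-\frac{d-1}2}\,\fy\Big(\frac{r-r_0}b,\ \frac{R\theta}\ep,\ \frac{(R+\sqrt\ell)y}\ep\Big)\,e^{i\Phi(r)+i\ell\theta}.
\]
Here $M_1=D_\theta$, and each other $M_\alpha$ is a combination, with smooth coefficients, of the $D_{y_i}$ and $y_iD_\theta$. This gives the first two of the bounds
\begin{equation}\label{eq:packet}
\|(M_1-\ell)v\|\lesssim_\ep R,\qquad\|M_\perp v\|\lesssim_\ep R+\sqrt\ell,\qquad\|(H-R^{2k})v\|\lesssim_\ep R^k,
\end{equation}
and also $\|(\Lambda^2-\ell^2)v\|\lesssim_\ep R^{k+2}$. The third bound follows, because the error in the radial equation is $O(b^{-1}\max\varrho+b^{-2}+R^{k-1})=O(R^k/\ep)$.

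The support of $v$ is within $C\ep+o(1)$ of $x(0)$. On it the Hessian of the phase is $O(R^{k-1})$, and differentiating the amplitude costs $o(R^{k-1})$. Thus $\|(D-\xi(0,z))v\|\le(C\ep+o(1))R^{k-1}$. It follows that the mean square distance under $\mu_v$ to the rescaled point $z$ is at most $C\ep^2R^{-2}$ for large $n$. By \eqref{eq:packet}, $v$ is within $o(1)$ of the subspace $H\le2R^{2k}$. So \eqref{eq:Egorov} and Chebyshev's inequality give, for large $n$,
\begin{equation}\label{eq:follow}
\int_{|x-x(s)|\ge\sqrt\ep}|U(s)v|^2\dd x\le C\ep,\qquad0\le s\le3\tau.
\end{equation}

\emph{Step 2. Localization in energy.}
Let $N=\lceil T/\tau\rceil$. By \eqref{eq:return} and \eqref{eq:avoid} there are $\eta_n\to0$ such that the set
\[
\mathcal Z=\Big\{x:\avg_{j<N}a^{L_n}(O_{j\Theta}x)\le\eta_n\Big\}
\]
contains $x(s)$ for a proportion $1-o(1)$ of the $s\in[0,3\tau]$. Let $\mathcal N$ be its open $\sqrt\ep$-neighborhood. By \eqref{eq:follow}, $\avg_{s<3\tau}\|U(s)v\|^2_{L^2(\mathcal N^c)}\le C\ep$.

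Apply \eqref{eq:timewindow} to $v$, now with a window supported in $(0,\tau)$ whose derivative has norm $O(1/\tau)$. By \eqref{eq:timePl} and the selection principle there are $\lambda$ and a unit vector $u$ that satisfies \eqref{eq:packet} and
\[
\|(H-\lambda)u\|\lesssim R^{k-1},\qquad\avg_{s<2\tau}\|U(s)u\|^2_{L^2(\mathcal N^c)}\le C\ep.
\]
Then $\lambda=R^{2k}+O_\ep(R^k)$, and $u$ is a localized sequence with parameters $\lambda^{1/2k}$ and $\ell$. We mark its associated quantities by a prime. By \eqref{eq:Sder}, $\tau'=\tau(1+o(1))$ and $N|\Theta'-\Theta|\lesssim_\ep1/R$.

Choose $K$ with $\limsup_n\|u-\Pi'_Ku\|<\ep$, and put $w(t,s)=e^{itQ'}U(s)\Pi'_Ku$. Proposition \ref{prop:monodromy} gives
\begin{equation}\label{eq:upper}
\frac1T\int_0^T\!\!\int a|U(t)u|^2\le\avg_{j<N}\avg_{s<\tau'}\int a(O_{j\Theta'}x)|w(t_j',s)|^2\dd x+C\ep+o(1).
\end{equation}

\emph{Step 3. The packet remains unobserved.}
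Let $d_G(x)$ be the infimum of the distances to the identity of those $g\in G$ with $gx\in\mathcal N$, where $\inf\emptyset=\infty$. Put $f=\min(1,Rd_G/L)$. This function vanishes on $\mathcal N$ and is $R/L$-Lipschitz along $G$. The times $t_j'$ lie in a bounded interval $[0,T_0]$. So \eqref{eq:velocity} yields
\[
\avg_{s<\tau'}\int f|w(t_j',s)|^2\dd x\le C\ep+C_K/L.
\]
Fix $L\ge C_K/\ep$. Then the set $\{f=1\}$ contributes at most $C\ep$ to \eqref{eq:upper}.

Let $m$ be the modulus of continuity of $a$. If $f(x)<1$, there is $y\in\mathcal Z$ such that, for every $j<N$, the point $O_{j\Theta'}x$ is within $\sqrt\ep$ of $gO_{j\Theta}y$ for some $g\in G$ at distance at most $(L+C_\ep)/R$ from the identity. For large $n$ this gives
\[
a(O_{j\Theta'}x)\le m(\sqrt\ep)+a^{L_n}(O_{j\Theta}y).
\]
Hence $\{f<1\}$ contributes at most
\[
m(\sqrt\ep)+\eta_n\avg_{s<\tau'}\int\sup_{0\le t\le T_0}|w(t,s)|^2\dd x.
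\]
The last integral is at most $C_K$ by Sobolev's inequality in $t$, since $Q'$ is bounded on $\Ran\Pi'_K$. So the upper limit of the left side of \eqref{eq:upper} is at most $m(\sqrt\ep)+C\ep$. As $\ep$ is arbitrary, \eqref{eq:obs} fails.
\end{proof}

\section{Proof of Corollary \ref{cor:plane}}\label{sec:cor}

For $d=2$ the integrand in \eqref{eq:GC} is $a^L(x(t,z))$, where $a^L(x)=\max_{|y|\le L}a(O_{y/R}x)$.

\begin{proof}[Proof of (i)]
Choose a continuous periodic $a$ with $0\le a\le1_\omega$ and mean $m>0$. Choose a trigonometric polynomial $b$ with the same mean and $|a-b|\le m/4$. It suffices to find $L$ such that the mean of $b(O_{y/R}x(t,z))$ over $|y|\le L$ and $0\le t\le\tau(z)$ is at least $m/2$ for large $z$.

Let $z_n\to\infty$. The rescaled orbits $X_n$ converge in $C^2$, along a subsequence, to an orbit $X$ of energy $1$. Up to $o(1)$, a frequency $\nu\ne0$ of $b$ contributes a multiple of
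\[
\avg_s\Big(e^{iR\la\nu,X_n(s)\ra}\avg_{|y|\le L}e^{iy\la\nu,Y_1X(s)\ra}\Big).
\]
If the analytic function $\la\nu,X\ra$ is not constant, this tends to $0$ by nonstationary phase. If it is constant, it vanishes, because $X''=-4k|X|^{2k-2}X$. Then $X$ runs along a diameter and $|\la\nu,Y_1X\ra|=|\nu||X|$. The contribution is at most $\avg_s\min(1,(L|\nu||X(s)|)^{-1})$. This is small for large $L$, independently of the sequence.
\end{proof}

\begin{proof}[Proof of (ii)]
If $\pm e\notin\overline\omega$ for some $e\ne0$, the orbits on the line $\R e$ violate \eqref{eq:GC} for $a=(1-\dist(\cdot,\omega))_+\ge1_\omega$.

Otherwise take $a=\min(1,\dist(\cdot,\omega^c))\le1_\omega$. If \eqref{eq:GC} fails for all $L$, there is one sequence $z_n\to\infty$ along which the integral tends to $0$ for all $L$. We may assume that $R^{-k-1}|J(z_n)|$ converges. If the limit is positive, the orbits stay in $|x|\asymp R$ and turn around the origin with angular speed $\asymp R^{k-1}$. They then spend a definite time in $\{a=1\}$, a contradiction.

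If the limit is zero, then $|\Theta|\asymp R^{-k-1}|J|\to0$ by Lemma \ref{lem:twist}. Start the orbit at maximal distance from $0$, with polar angle $\theta_0$. During a fixed fraction of the $j$th period we have $|x|\ge R/2$ and the polar angle is $\theta_0+j\Theta+O(|\Theta|)$. During another fixed fraction the same holds with $\theta_0+\pi$ in place of $\theta_0$. One of the directions $\theta_0+j\Theta$ and $\theta_0+\pi+j\Theta$ lies in $\overline\omega$.

If $R|\Theta|$ is bounded, then $a^L=1$ on the corresponding arc for a large fixed $L$. If $R|\Theta|\to\infty$, then $a=1$ on that arc unless its direction is within $O(|\Theta|)$ of a boundary ray. This exception concerns only $O(1+N|\Theta|)=o(N)$ of the $N\asymp R^{k-1}$ periods. Both cases give a contradiction.
\end{proof}

\end{document}
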